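\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage[text={150mm,220mm}]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{titlesec}
\titleformat*{\section}{\centering}
\titleformat{\subsection}[runin]{\bf}{\thesubsection}{4pt}{\bf}[]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{initial}{Initial Condition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{Large Deviations of the Normalized Binary Contact Path Process and Related Linear Systems}
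\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xue and Zhao \cite{XZ1,XZ2} proved a law of large numbers for the empirical measure of the normalized binary contact path process and, for large dimension and infection rate, a central limit theorem. We establish the large deviations, for all $d\ge3$ and in the whole $L^2$ phase, for a class of linear systems that also contains directed polymers in a Poisson environment. The speed is $N^{d-2}$. The rate function is given by an obstacle problem and differs from the quadratic action suggested by the central limit theorem. Beyond the $L^2$ threshold the speed changes to $N^{d-2/(p^*-1)+o(1)}$, where $p^*$ is the critical moment exponent, as long as $p^*>1+2/d$.
\end{abstract}

\section{Introduction}

\subsection{Background.}
We study large deviations from the hydrodynamic limit for the normalized binary contact path process on $\Z^d$, $d\ge3$. The process was introduced by Griffeath \cite{Gri}. Its hydrodynamic limit in the $L^2$ phase was obtained in \cite{XZ1}, and its non-equilibrium fluctuations in part of that phase in \cite{XZ2}. For conservative systems the step after these two is the large deviation principle of Kipnis, Olla and Varadhan \cite{KOV}, at speed $N^d$. To our knowledge no such result is available for the present model, or for directed polymers at fixed temperature in $d\ge3$, which solve an equation of the same type. For polymers, the known results describe typical fluctuations on the diffusive scale \cite{GRZ,CNN,Junk} and the polynomial upper tail of the partition function \cite{JL}. The closest large deviation results concern the one-dimensional stochastic heat equation with small noise \cite{LT} and occupation times of the voter model \cite{BCG}. Recently Heydecker \cite{Hey} showed that singular trajectories have finite cost for the Kipnis--Marchioro--Presutti process, a conservative model with unbounded occupation variables.

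Informally, each site carries an amount of infection, which is erased by a recovery and copied to a neighbor by an infection. Two features obstruct the method of \cite{KOV}. There is no product invariant measure, and so no estimate of a Dirichlet form by an entropy. Moreover, of order $\log N$ well-placed infections produce a macroscopic mass at a single site, so local functions cannot be replaced by functions of the density with superexponential probability. The second feature affects the answer as well as the proof: at speed $N^{d-2}$, excess mass can be both created and destroyed at no cost.

Our approach is to condition on a \emph{decreasing} event. By Harris' inequality the conditioned process is dominated by the free one, even given its past up to any time. Kozma and Samotij \cite{KS} used such a domination for lower tails in random graphs. Here it replaces the one-block and two-blocks estimates, and reduces the replacement step to a second moment computation for the free process. A construction at small scales then shows that decreasing events determine the whole rate function. No moment of order higher than two has to stay bounded in time, which is why the entire $L^2$ phase is covered.

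\subsection{The model.}
Fix $d\ge3$. Let $a:\Z^d\setminus\{0\}\to[0,\infty)$ be symmetric and finitely supported, with support generating $\Z^d$. Put
\[
\mathcal{A}g(x)=\sum_y a(y)\,[g(x+y)-g(x)],\qquad \D=\frac12\sum_y a(y)\,(y\cdot\nabla)^2 .
\]
We write $P_t=e^{t\mathcal A}$, with kernel $p_t(x)$, and $S_t=e^{t\D}$. Let $\nu\neq0$ be a finite measure with bounded support on the set of marks $(y,c)\in\Z^d\times([-1,\infty)\setminus\{0\})$. For every $y\ne0$ we assume that $c>0$ on $\{y\}\times\R$ and that $\int_{\{y\}\times\R}c\,d\nu\le a(y)$.

Let $\omega$ be a Poisson process of points $\xi=(r,z,y,c)$, where $r>0$, $z\in\Z^d$ and $(y,c)$ is a mark. Its intensity $d\xi$ is the product of Lebesgue measure, counting measure and $\nu$. The process $\eta_t\in[0,\infty)^{\Z^d}$ evolves as follows:
\begin{enumerate}[(i)]
\item at a point $(r,z,y,c)$ of $\omega$, the value at $z$ jumps to $\eta_{r-}(z)+c\,\eta_{r-}(z-y)$;
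\item in the absence of jumps, $\frac{d}{dt}\eta_t(x)=\mathcal A\eta_t(x)-\int c\,\eta_t(x-y)\,\nu(dy,dc)$.
\end{enumerate}
This is a linear system in the sense of \cite[Chapter 9]{Lig}. Define
\begin{equation}\label{constants}
\kappa=\int c^2\,d\nu,\qquad \alpha=\kappa\int_0^\infty p_{2r}(0)\,dr,\qquad\text{and, if $\alpha<1$,}\quad m=\frac1{1-\alpha},\quad \sigma^2=\kappa m .
\end{equation}
Let $W_t$ be the total mass of the process started from a unit mass at the origin. It is a martingale, and it is bounded in $L^2$ exactly when $\alpha<1$ (see \cite{NY1} and \eqref{second} below). We call $\{\alpha<1\}$ the \emph{$L^2$ phase}.

The \emph{normalized binary contact path process} corresponds to $a(y)=\lambda1_{\{|y|=1\}}$ and $\nu=\delta_{(0,-1)}+\lambda\sum_{|y|=1}\delta_{(y,1)}$. This is the model of \cite{XZ2} with $\lambda_1=\lambda_2=0$. If $\gamma_d$ is the escape probability of simple random walk, then
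\[
\D=\lambda\Delta,\qquad \alpha=\frac{1+2d\lambda}{4d\lambda\gamma_d},\qquad \alpha<1\iff\lambda>\frac1{2d(2\gamma_d-1)},
\]
and $\sigma^2$ is the constant $C(\lambda,d)$ of \cite{XZ2}. If instead $\nu$ is a multiple of $\delta_{(0,e^\beta-1)}$, then $\eta_t(x)$ is the normalized partition function of a \emph{directed polymer} in a Poisson environment at inverse temperature $\beta$.

\subsection{Hydrodynamics.}
The following assumption is in force unless another initial state is specified.

\begin{initial}
$\eta_0(x)=\rho_0(x/N)$, where $\rho_0:\R^d\to[0,\infty)$ is bounded, uniformly continuous and not identically zero.
\end{initial}

Let $\eta^N_t=\eta_{tN^2}$ and $\pi^N_t=N^{-d}\sum_x\eta^N_t(x)\delta_{x/N}$. We recall the earlier results in this setting. Our proofs do not use them.

\begin{theorem}[\cite{XZ1,XZ2}]
Consider the normalized binary contact path process. If $\alpha<1$ and $\rho_0$ is integrable, then $\pi^N_t\to S_t\rho_0(u)\,du$ in probability. If $\rho_0\equiv1$ and $d$ and $\lambda$ are large enough, then $N^{d/2-1}(\pi^N_t-\E\pi^N_t)$ converges in law to the solution of $d\mathcal Y=\D\mathcal Y\,dt+\sigma\,d\mathcal W$, $\mathcal Y_0=0$, where $\mathcal W$ is a space-time white noise.
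\end{theorem}

\subsection{Large deviations.}
Fix $T>0$. Let $\vartheta$ be either Lebesgue measure on $[0,T]$ or the counting measure of a finite subset of $(0,T]$. The first choice records the trajectory and the second its finite-dimensional distributions. Let $\mathcal M$ be the space of positive Radon measures on $\operatorname{supp}\vartheta\times\R^d$ with the vague topology, and put
\[
\Pi^N=\vartheta(dt)\,\pi^N_t(du),\qquad [\rho]=\rho_t(u)\,\vartheta(dt)\,du\quad\text{for a function $\rho\ge0$.}
\]
A set $F\subset\mathcal M$ is \emph{decreasing} if $\mu\in F$ and $\mu'\le\mu$ imply $\mu'\in F$.

For $f\in L^2([0,T]\times\R^d)$, either nonnegative or bounded, define
\begin{equation}\label{FK}
\rho^f_t(u)=\mathrm E_u\Big[\rho_0(B_t)\exp\Big(-\int_0^tf_{t-r}(B_r)\,dr\Big)\Big],
\end{equation}
where $B$ is the Brownian motion with generator $\D$. Thus $\partial_t\rho^f=\D\rho^f-f\rho^f$. The rate function is
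\begin{equation}\label{rate}
I(\mu)=\inf\Big\{\frac{\|f\|_2^2}{2\sigma^2}:\ f\ge0,\ [\rho^f]\le\mu\Big\},\qquad \inf\emptyset=\infty .
\end{equation}

\begin{theorem}\label{main}
Let $d\ge3$ and $\alpha<1$. The function $I$ is convex and lower semicontinuous. For every open set $O\subset\mathcal M$,
\[
\liminf_{N\to\infty}N^{2-d}\log\PP(\Pi^N\in O)\ge-\inf_OI .
\]
For every set $F\subset\mathcal M$ that is compact, or closed and decreasing,
\[
\limsup_{N\to\infty}N^{2-d}\log\PP(\Pi^N\in F)\le-\inf_FI .
\]
\end{theorem}

Now fix a nonzero $G\in C_c(\R^d)$ with $G\ge0$, and a number $0<b<\bar b:=\langle S_T\rho_0,G\rangle$. Set
\[
\mathsf P_N=\PP\big(\langle\pi^N_T,G\rangle\le b\big).
\]

\begin{corollary}\label{cor}
If $\alpha<1$, then $N^{2-d}\log\mathsf P_N\to-J(b)$, where
\[
J(b)=\min\Big\{\frac{\|f\|_2^2}{2\sigma^2}:\ f\ge0,\ \langle\rho^f_T,G\rangle\le b\Big\}\in(0,\infty).
\]
\end{corollary}

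\begin{remark}
The central limit theorem suggests the action $(2\sigma^2)^{-1}\|(\partial_t\rho-\D\rho)/\rho\|_2^2$, which is not the rate function. Indeed $I$ vanishes on every measure, singular or not, that lies above the hydrodynamic profile. Lemma \ref{relax} shows that $I$ is the lower semicontinuous envelope of this action. Since the zero set of $I$ is not compact, $\Pi^N$ is not exponentially tight. This is the reason for the conditions on $F$.
\end{remark}

\begin{remark}
Put $h_t=S_t\rho_0\cdot S_{T-t}G$. For $f\ge0$, formula \eqref{FK} gives $0\le\langle\rho^f_T,G\rangle-\bar b+\langle f,h\rangle\le C\|f\|_\infty^2$. Hence $J(b)\sim(\bar b-b)^2/(2\sigma^2\|h\|_2^2)$ as $b\uparrow\bar b$. For $\rho_0\equiv1$, the number $\sigma^2\|h\|_2^2$ is the variance of $\mathcal Y_T(G)$.
\end{remark}

The second theorem shows that the condition $\alpha<1$ is sharp, and gives the speed beyond it. Let
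\[
p^*=\sup\big\{q\ge1:\ \sup_t\E W_t^q<\infty\big\}.
\]

\begin{theorem}\label{beyond}
Let $d\ge3$. If $\alpha\ge1$, then $N^{2-d}\log\mathsf P_N\to0$. If $\alpha>1$, then $p^*<2$ and
\[
\begin{cases}
\mathsf P_N=\exp\big(-N^{d-\frac2{p^*-1}+o(1)}\big)&\text{if }p^*>1+2/d,\\
\mathsf P_N\ge\exp\big(-N^{o(1)}\big)&\text{if }p^*=1+2/d,\\
\mathsf P_N\to1&\text{if }p^*<1+2/d.
\end{cases}
\]
\end{theorem}

\begin{remark}
The exponent decreases from $d-2$ to $0$ as $p^*$ goes from $2$ to $1+2/d$. The role of the value $1+2/d$ for discrete-time polymers was found in \cite{Junk}. The first case does occur, see Remark \ref{example}. We do not compute $p^*$ as a function of $\lambda$, and we leave open the exponent at $\alpha=1$ and the rate function for $\alpha>1$. The weak asymmetry and the random initial data allowed in \cite{XZ2} are not treated.
\end{remark}

Section \ref{sec2} derives Theorem \ref{main} and Corollary \ref{cor} from Propositions \ref{upper} and \ref{lower}, which are proved in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} contains the proof of Theorem \ref{beyond}. Constants $C$ do not depend on $N$ and may change from one occurrence to the next.

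\section{Proof of Theorem \ref{main}}\label{sec2}

The probabilistic content of the theorem lies in the next two statements. We assume $\alpha<1$ in both.

\begin{proposition}\label{upper}
If $F\subset\mathcal M$ is closed and decreasing, then $\limsup_N N^{2-d}\log\PP(\Pi^N\in F)\le-\inf_FI$.
\end{proposition}

\begin{proposition}\label{lower}
Let $f\in C_c^\infty([0,T]\times\R^d)$ have arbitrary sign, and let $O$ be an open set containing $[\rho^f]$. Then $\liminf_N N^{2-d}\log\PP(\Pi^N\in O)\ge-\|f\|_2^2/(2\sigma^2)$.
\end{proposition}

\subsection{The controlled equation.}

\begin{lemma}\label{pde}
\begin{enumerate}[(i)]
\item Let $\Gamma\ge0$ be continuous with compact support. On $\{f\in L^2:f\ge0\}$, the map $f\mapsto\langle[\rho^f],\Gamma\rangle$ is convex, norm continuous and weakly lower semicontinuous.
\item Let $f\in L^2$ have arbitrary sign. Suppose $\rho\ge0$ is bounded and, for every $t\le T$,
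\begin{equation}\label{duhamel}
\rho_t=S_t\rho_0-\int_0^tS_{t-r}(f_r\rho_r)\,dr .
\end{equation}
Then $\rho_t\ge\rho^{f_+}_t$ almost everywhere, for every $t\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{FK}, $\rho^f_t(u)$ is convex in $f$. For $f,g\ge0$ we also have $|\rho^f_t-\rho^g_t|\le\|\rho_0\|_\infty\int_0^tS_{t-r}|f_r-g_r|\,dr$, so that $\|\rho^f_t-\rho^g_t\|_2\le C\|f-g\|_2$. A convex continuous function on a closed convex set is weakly lower semicontinuous, which gives (i).

For (ii), the time integral in \eqref{FK} is almost surely finite for almost every $u$. By the Markov property, $\rho^{f_+}$ then satisfies \eqref{duhamel} with $f_+$ in place of $f$. So $w=\rho^{f_+}-\rho$ equals $\int_0^tS_{t-r}g_r\,dr$ with $g=-f_+w-f_-\rho\in L^2$. It follows that $w\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$, $w_0=0$ and $\partial_tw=\D w+g$. Testing with $w_+$ gives $\frac12\frac d{dt}\|w_+\|_2^2\le\int gw_+\le0$, so $w_+=0$.
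\end{proof}

\subsection{Upper bound.}
Convexity of $I$ follows from that of $f\mapsto\rho^f$. Choose nonnegative test functions $\Gamma_1,\Gamma_2,\dots$ such that $\mu'\le\mu$ whenever $\langle\mu',\Gamma_i\rangle\le\langle\mu,\Gamma_i\rangle$ for all $i$. For $\mu\in\mathcal M$ let
\[
F_k(\mu)=\{\mu':\langle\mu',\Gamma_i\rangle\le\langle\mu,\Gamma_i\rangle+1/k\ \text{ for all }i\le k\}.
\]
These are closed decreasing neighborhoods of $\mu$, and we claim that $\inf_{F_k(\mu)}I\uparrow I(\mu)$. Suppose the limit is smaller than a finite number $\ell$. Then there are $f_k\ge0$ with $[\rho^{f_k}]\in F_k(\mu)$ and $\|f_k\|_2^2\le2\sigma^2\ell$. By Lemma \ref{pde}(i), any weak limit point $f$ satisfies $[\rho^f]\le\mu$, so $I(\mu)\le\ell$. This proves the claim.

The claim shows that $I$ is lower semicontinuous. If $F$ is compact and $\ell<\inf_FI$, then $F$ is covered by finitely many sets $F_k(\mu)$ on each of which $I>\ell$. Applying Proposition \ref{upper} to these sets gives the upper bound for $F$.

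\subsection{Lower bound.}
The lower bound follows from Proposition \ref{lower} and the next lemma.

\begin{lemma}\label{relax}
Let $I(\mu)<\infty$, let $O\ni\mu$ be open and let $\delta>0$. There is $f\in C_c^\infty([0,T]\times\R^d)$ with $[\rho^f]\in O$ and $\|f\|_2^2/(2\sigma^2)\le I(\mu)+\delta$.
\end{lemma}

\begin{proof}
Take an almost optimal control in \eqref{rate}, so that $\mu$ is the sum of a controlled profile and a positive measure. Approximate the control using Lemma \ref{pde}(i), and the positive measure by finitely many atoms. We obtain a smooth compactly supported $g\ge0$ with $\|g\|_2^2/(2\sigma^2)<I(\mu)+\delta$, distinct points $(t_j,u_j)$ with $0<t_j\in\operatorname{supp}\vartheta$, and masses $m_j>0$, such that
\[
\mu':=[\rho]+\sum_{j=1}^nm_j\delta_{(t_j,u_j)}\in O,\qquad\text{where }\rho=\rho^g .
\]
The function $\rho$ is smooth and strictly positive for $t>0$.

Fix $\chi\in C_c^\infty(\R^{1+d})$ with $0\le\chi\le1$ and $\chi=1$ near the origin. For small $\eps$ put
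\[
h=\sum_jh_j,\qquad h_j(t,u)=A_j\,\chi\Big(\frac{t-t_j}{\eps^2},\frac{u-u_j}\eps\Big),
\]
where $A_j>0$ is determined by $\int\rho\,(e^{h_j}-1)\,d\vartheta\,du=m_j$. The set on which $h_j=A_j$ has $\vartheta(dt)du$-measure at least $\eps^{d+2}/C$, so $A_j\le C\log(1/\eps)$. The supports of the $h_j$ are disjoint and shrink to the points $(t_j,u_j)$. Hence $[\rho e^h]\to\mu'$ as $\eps\to0$.

Differentiating shows that $\rho e^h=\rho^{f}$, where
\[
f=g-\partial_th+\D h+\frac12\sum_ya(y)\Big\{(y\cdot\nabla h)^2+2(y\cdot\nabla h)(y\cdot\nabla\log\rho)\Big\}.
\]
The difference $f-g$ is bounded by $C\eps^{-2}\log^2(1/\eps)$ and is supported in a set of volume $C\eps^{d+2}$. Therefore $\|f-g\|_2^2\le C\eps^{d-2}\log^4(1/\eps)$, which tends to zero because $d\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\vartheta=\delta_T$. The choice $f=K1_{\{|u|\le K\}}$ with $K$ large shows that $J(b)<\infty$ for every $b>0$. By Lemma \ref{pde}(i) the minimum is attained, so it is positive for $b<\bar b$. Also $J$ is convex, hence continuous on $(0,\infty)$. Now apply Theorem \ref{main} to $\{\mu:\langle\mu,G\rangle\le b\}$ and $\{\mu:\langle\mu,G\rangle<b\}$.
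\end{proof}

\section{Proof of Proposition \ref{upper}}\label{sec3}

\subsection{Preparation.}\label{prep}
We first collect some facts that hold for every $\alpha$. Let $\F_t$ be generated by the points up to time $t$, and let $\tilde\omega(d\xi)=\omega(d\xi)-d\xi$. For $\xi=(r,z,y,c)$ and a field $\eta$, we abbreviate $\eta[\xi]=\eta_{r-}(z-y)$. For a function $H$ on $[0,T]\times\R^d$, we write $H^N_r(x)=H(r/N^2,x/N)$.

In a finite box, with the mass leaving the box discarded, the evolution is a product of nonnegative matrices. These products increase with the box. In the limit we obtain kernels $Z_{s,t}(z,x)\ge0$, depending only on the points with times in $(s,t]$, such that
\[
\eta_t(x)=\sum_z\eta_s(z)Z_{s,t}(z,x),\qquad \E Z_{s,t}(z,x)=p_{t-s}(x-z).
\]
Thus $W_t=\sum_xZ_{0,t}(0,x)$. Put $V_{s,t}(x)=\sum_zZ_{s,t}(z,x)$ and $V_t=V_{0,t}$. Transposing the matrices while reflecting space and time preserves their law. Consequently
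\begin{equation}\label{dual}
(V_{t-r,t}(x))_{0\le r\le t}\overset{\rm law}=(W_r)_{0\le r\le t}\ \text{ (finite-dimensional distributions)},\qquad \eta_t(x)\le\|\rho_0\|_\infty V_t(x).
\end{equation}
A point $\xi$ changes the total mass by $c\,\eta[\xi]$, and $c$ is bounded. Gronwall's lemma then gives $\E W_t^3\le e^{Ct}$. The same bound holds if the rates of the jumps are increased by a bounded factor or some types of jumps are suppressed.

Call a function of $\omega$ \emph{increasing} if adding a point with $c>0$ never decreases it and adding a point with $c<0$ never increases it. Every $Z_{s,t}(z,x)$ is increasing. We use two standard results \cite[Theorems 20.4 and 4.1]{LP}. \emph{Harris' inequality} states that $\E[XY]\le\E X\,\E Y$ if $X\ge0$ is increasing and $Y\ge0$ is bounded and decreasing. The \emph{Mecke formula} states that $\E\sum_{\xi\in\omega}g(\xi,\omega)=\int\E g(\xi,\omega+\delta_\xi)\,d\xi$ for $g\ge0$.

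The process satisfies the mild equation
\begin{equation}\label{mild}
\eta_t(x)=P_t\eta_0(x)+\int_{r\le t}p_{t-r}(x-z)\,c\,\eta[\xi]\,\tilde\omega(d\xi).
\end{equation}
Let $k(v,z)=\int p_v(z-y)^2c^2\,\nu(dy,dc)$, viewed as a measure on $[0,\infty)\times\Z^d$. Its total mass is $\alpha$. The It\^o isometry gives
\[
\E\eta_t(x)^2=(P_t\eta_0(x))^2+\int_0^t\sum_zk(v,z)\,\E\eta_{t-v}(x-z)^2\,dv .
\]
We iterate this and use the Markov property. With $U=\sum_{n\ge0}k^{*n}$,
\begin{equation}\label{second}
\E[\eta_{s+t}(x)^2\,|\,\F_s]=\int_{v\le t}\big(P_{t-v}\eta_s(x-z)\big)^2\,U(dv,dz),\qquad \E W_t^2=U([0,t]\times\Z^d).
\end{equation}

\emph{In the rest of this section and in Section \ref{sec4}, $\alpha<1$.} Then $U$ has total mass $m$, so $W_t\to W_\infty$ in $L^2$ and $\E W_\infty^2=m$. By \eqref{dual}, the variables $\eta_t(x)^2$ are uniformly integrable, uniformly in $t$, $x$ and $N$. By \eqref{mild}, $\operatorname{Var}\langle\pi^N_t,G\rangle\le CN^{2-d}$ for $G\in C_c(\R^d)$. Hence
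\begin{equation}\label{lln}
\langle\pi^N_t,G\rangle\to\langle S_t\rho_0,G\rangle\quad\text{in }L^2(\PP),\text{ uniformly in }t\le T .
\end{equation}
We also use the local central limit theorem for $p_t$ \cite{LL}. In particular $\sup_xp_t(x)\le Ct^{-d/2}$, and $\|p_{t-v}(\cdot-z)-p_t\|_{\ell^1}\to0$ as $t\to\infty$ for fixed $v$ and $z$.

\subsection{The conditioned measure.}
Let $F$ be closed and decreasing, so that $A=\{\Pi^N\in F\}$ is a decreasing event. We work along a subsequence on which
\[
-N^{2-d}\log\PP(A)\to\ell<\infty ,
\]
and must prove that $\inf_FI\le\ell$. Put $\Q=\PP(\,\cdot\,|A)$. By Jensen's inequality, every random variable $X\ge0$ satisfies
\begin{equation}\label{entropy}
\EQ X\le\log\E e^X-\log\PP(A).
\end{equation}

\begin{lemma}\label{dom}
\begin{enumerate}[(i)]
\item If $X\ge0$ is increasing in the points after time $s$, then $\EQ[X|\F_s]\le\E[X|\F_s]$, $\Q$-almost surely. In particular, the variables $\eta_t(x)^2$ are uniformly integrable under $\Q$, uniformly in $t$, $x$ and $N$.
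\item If $B$ is a set of points with intensity $|B|\le CN^{d+2}$, then
\[
\EQ\int_B(\eta[\xi]-N^2)_+\,\big(\omega(d\xi)+d\xi\big)=o(N^d).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\F_s$, the event $A$ is decreasing in the later points. So $\E[X1_A|\F_s]\le\E[X|\F_s]\,\PP(A|\F_s)$, which is the first assertion. The second follows by taking $s=0$ and $X=(\eta_t(x)^2-K)_+$.

For (ii), uniform integrability gives $\delta_N:=\sup_{t,x}\E(\eta_t(x)-N^2)_+=o(N^{-2})$. Together with (i) this handles the integral with respect to $d\xi$. Adding the point $\xi$ does not change $\eta[\xi]$, and the event $\{\omega+\delta_\xi\in A\}$ is decreasing. By the Mecke formula, Harris' inequality and the Mecke formula again,
\[
\E\Big[1_A\int_B(\eta[\xi]-N^2)_+\,\omega(d\xi)\Big]\le\delta_N\int_B\PP(\omega+\delta_\xi\in A)\,d\xi=\delta_N\,\E[1_A\,\omega(B)].
\]
Finally $\EQ\,\omega(B)\le(e-1)|B|-\log\PP(A)\le CN^{d+2}$ by \eqref{entropy}.
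\end{proof}

\subsection{Replacement.}
Write $\F^N_t=\F_{tN^2}$. For $0<\theta\le t$ define
\[
R^\theta_t(x)=P_{\theta N^2}\eta^N_{t-\theta}(x),\qquad \bar R^\eps_t(x)=1_{\{t\ge2\eps\}}\,\frac1\eps\int_\eps^{2\eps}R^\theta_t(x)\,d\theta .
\]
These variables are bounded in $L^2(\Q)$ by Lemma \ref{dom}(i).

\begin{lemma}\label{replace}
Let $\Phi\ge0$ be a bounded measurable function with bounded support. Then
\[
\lim_{\eps\to0}\limsup_{N}\ \EQ\Big[\int_0^TN^{-d}\sum_x\Phi(t,x/N)\big\{\eta^N_t(x)^2-m\,\bar R^\eps_t(x)^2\big\}\,dt\Big]_+=0 .
\]
\end{lemma}

\begin{proof}
The times $t<2\eps$ contribute $O(\eps)$. On $[2\eps,T]$ we proceed in three steps.

First, let $X_t=N^{-d}\sum_x\Phi(t,x/N)\eta^N_t(x)^2$. These variables are uniformly integrable under $\Q$. For fixed $K$ put $Y_t=X_t\wedge K-\EQ[X_t\wedge K|\F^N_{t-\eps}]$. Then $\EQ[Y_tY_{t'}]=0$ whenever $|t-t'|\ge\eps$, so $\EQ(\int Y_t\,dt)^2\le2\eps TK^2$. Letting $\eps\to0$ and then $K\to\infty$, we see that $X_t$ may be replaced by $\EQ[X_t|\F^N_{t-\eps}]$. The error tends to zero in $L^1(\Q)$ as $\eps\to0$, uniformly in $N$.

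Second, Lemma \ref{dom}(i) and \eqref{second} give
\[
\EQ[\eta^N_t(x)^2|\F^N_{t-\eps}]-mR^\eps_t(x)^2\le\int_{v\le\eps N^2}\Big|\big(P_{\eps N^2-v}\eta^N_{t-\eps}(x-z)\big)^2-R^\eps_t(x)^2\Big|\,U(dv,dz).
\]
The $\Q$-expectation of the integrand is at most $C\|p_{\eps N^2-v}(\cdot-z)-p_{\eps N^2}\|_{\ell^1}$. Since $U$ is finite, the right side tends to zero in $L^1(\Q)$ as $N\to\infty$, uniformly in $t$ and $x$.

Third, let $\theta\in[\eps,2\eps]$ and $D=R^\eps_t(x)-R^\theta_t(x)$. The variable $D_+^2$ is increasing in the points after time $(t-\theta)N^2$. By Lemma \ref{dom}(i) and \eqref{mild},
\[
\EQ[D_+^2|\F^N_{t-\theta}]\le\E[D^2|\F^N_{t-\theta}]=\int_{\eps N^2}^{\theta N^2}\sum_zk(v,z)\,\E[\eta_{tN^2-v}(x-z)^2|\F^N_{t-\theta}]\,dv .
\]
The right side is an increasing function of $\omega$, so its expectation under $\Q$ is at most its expectation under $\PP$. Therefore $\EQ D_+^2\le C\int_{\eps N^2}^\infty p_{2v}(0)\,dv\to0$. Averaging over $\theta$ shows that $(R^\eps_t(x)-\bar R^\eps_t(x))_+\to0$ in $L^2(\Q)$, uniformly in $t$ and $x$. The three steps together prove the lemma.
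\end{proof}

\subsection{Exponential martingales.}
Let $\mathbb T$ consist of $T$ and the atoms of $\vartheta$. A \emph{test function} is a family $(\Gamma^t)_{t\in\mathbb T}$ of elements of $C_c^\infty([0,T]\times\R^d)$. We denote it by the associated function $H(s,u)=\sum_{t\in\mathbb T}1_{\{s\le t\}}\Gamma^t(s,u)$. Define
\[
M^N_H=N^{-d}\int_{r\le TN^2}c\,H^N_r(z)\,\eta[\xi]\,\tilde\omega(d\xi).
\]
By the evolution equation and Taylor's formula,
\begin{equation}\label{dynkin}
M^N_H=\sum_{t\in\mathbb T}\Big\{\langle\pi^N_t,\Gamma^t_t\rangle-\langle\rho_0,\Gamma^t_0\rangle-\int_0^t\langle\pi^N_s,(\partial_s+\D)\Gamma^t_s\rangle\,ds\Big\}+o(1),
\end{equation}
with the error vanishing in $L^1(\Q)$.

\begin{lemma}\label{expo}
For any test functions $H_1=0,H_2,\dots,H_n$,
\[
\limsup_{\eps\to0}\limsup_N\ \EQ\max_{j\le n}\Big\{M^N_{H_j}-\frac{\sigma^2}2\int_0^TN^{-d}\sum_xH_j(t,x/N)^2\,\bar R^\eps_t(x)^2\,dt\Big\}\le\ell .
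\]
\end{lemma}

\begin{proof}
Let $g_j(\xi)=N^{-2}c\,(H_j)^N_r(z)\,(\eta[\xi]\wedge N^2)$ for $r\le TN^2$. This function is predictable and bounded, and it is supported in a set of intensity $O(N^{d+2})$. Hence
\[
X_j=\int g_j\,d\tilde\omega-\int(e^{g_j}-1-g_j)\,d\xi
\]
satisfies $\E e^{X_j}=1$. By \eqref{entropy}, $\EQ\max_jX_j\le\log n-\log\PP(A)$.

Lemma \ref{dom}(ii) shows that $N^{2-d}\int g_j\,d\tilde\omega-M^N_{H_j}\to0$ in $L^1(\Q)$. Next, $e^{g_j}-1-g_j\le g_j^2/2+C|g_j|^3$. By uniform integrability,
\[
N^{2-d}\,\EQ\int|g_j|^3\,d\xi\le C\sup_{t,x}\EQ\big[\eta_t(x)^2\min\{1,N^{-2}\eta_t(x)\}\big]\to0 .
\]
Finally, the change of variable $x=z-y$ gives
\[
N^{2-d}\int g_j^2\,d\xi\le\kappa\int_0^TN^{-d}\sum_xH_j(t,x/N)^2\,\eta^N_t(x)^2\,dt+o(1)
\]
in $L^1(\Q)$. We conclude with Lemma \ref{replace}, since $\kappa m=\sigma^2$.
\end{proof}

\subsection{Characterization of the limit.}
Under $\Q$, the measures $\pi^N_t(du)\,dt$ and $(\pi^N_t)_{t\in\mathbb T}$ have bounded first moments on compact sets. So they converge jointly in law along a further subsequence. We write $\mathrm E$ for expectation under the limit law.

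The event that the integral of a nonnegative function against one of these measures exceeds a given level is increasing. By Lemma \ref{dom}(i) and \eqref{lln}, all the limits therefore have densities bounded by $\|\rho_0\|_\infty$. Denote them by $\rho_t(u)\,dt\,du$ and $(\pi_t)_{t\in\mathbb T}$. By \eqref{dynkin}, $M^N_H$ converges jointly with them to the expression $M_H$ obtained by inserting these limits. Since $F$ is closed, the limit of $\Pi^N$ lies in $F$ almost surely.

The field $\bar R^\eps$ is the space-time convolution of $\pi^N_t(du)\,dt$ with the kernel $\eps^{-1}1_{[\eps,2\eps]}(\theta)N^dp_{\theta N^2}(Nu)$. By the local central limit theorem, this kernel is within $\delta$, in discrete $L^1$ norm, of a fixed continuous compactly supported kernel once $N$ is large. Substituting the latter changes $\bar R^\eps_t(x)$ by $O(\delta)$ in $L^2(\Q)$ and makes the integral in Lemma \ref{expo} a continuous function of the measure, up to a Riemann sum error. Hence that integral converges, jointly with the other variables, to $\|H_j\rho^\eps\|_2^2$, where
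\[
\rho^\eps_t=1_{\{t\ge2\eps\}}\,\frac1\eps\int_\eps^{2\eps}S_\theta\rho_{t-\theta}\,d\theta .
\]
As $\eps\to0$, $\rho^\eps\to\rho$ in $L^2_{\rm loc}$. The maximum in Lemma \ref{expo} is nonnegative, so Fatou's lemma applies as $N\to\infty$ and again as $\eps\to0$. We then let $n\to\infty$ along a dense sequence of test functions and obtain
\[
\mathrm E\Big[\sup_H\Big\{M_H-\frac{\sigma^2}2\|H\rho\|_2^2\Big\}\Big]\le\ell .
\]

Fix a realization of the limit that has all the almost sure properties above and for which the supremum is at most $\ell$. Optimizing over multiples of $H$ gives $|M_H|\le\sigma\sqrt{2\ell}\,\|H\rho\|_2$. By the Riesz representation theorem there is $f$ with $\|f\|_2^2\le2\sigma^2\ell$ such that $M_H=-\int fH\rho\,dt\,du$ for all $H$. In other words, for all $t\in\mathbb T$ and $\Gamma\in C_c^\infty([0,T]\times\R^d)$,
\[
\langle\pi_t,\Gamma_t\rangle=\langle\rho_0,\Gamma_0\rangle+\int_0^t\langle\rho_s,(\partial_s+\D-f_s)\Gamma_s\rangle\,ds .
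\]
The case $t=T$ says that $\rho$ is a bounded weak solution of the heat equation with source $-f\rho\in L^2$. By uniqueness for that equation, a version of $\rho$ satisfies \eqref{duhamel}. The display then gives $\pi_t=\rho_t\,du$ for all $t\in\mathbb T$. Thus the limit of $\Pi^N$ is $[\rho]$, which lies in $F$. By Lemma \ref{pde}(ii), $[\rho^{f_+}]\le[\rho]$, and so
\[
\inf_FI\le I([\rho])\le\frac{\|f_+\|_2^2}{2\sigma^2}\le\ell .
\]
This proves Proposition \ref{upper}. \qed

\section{Proof of Proposition \ref{lower}}\label{sec4}

We change the rate of each jump in proportion to the value that an \emph{unperturbed} copy of the process takes at the source site. Write $\rho=\rho^f$. This function is bounded, uniformly continuous and satisfies \eqref{duhamel}.

\subsection{The change of measure.}
We use the thinning construction of controlled Poisson processes, as in \cite{BDM}. Let $\hat\omega$ be a Poisson process of points $(\xi,v)$ with intensity $d\xi\,dv$, $v\in[0,2]$. Let $\omega$ consist of the points with $v\le1$, and let $V$ be driven by $\omega$ as in Subsection \ref{prep}. Fix $K>0$ and put
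\[
w=V\wedge K,\qquad m_K=\E[W_\infty(W_\infty\wedge K)],\qquad g=\frac f{\kappa m_K},\qquad \varphi(\xi)=1-N^{-2}c\,g^N_r(z)\,w[\xi],
\]
with $\varphi=1$ for $r>TN^2$. For large $N$ we have $\frac12\le\varphi\le\frac32$. Let $\omega'$ consist of the points with $v\le\varphi(\xi)$. Let $\zeta$ be the process started from $\eta_0$ that follows rules (i) and (ii) with $\omega'$ in place of $\omega$, and let $\Pi^N(\zeta)$ be its empirical measure.

The point process $\omega'$ has predictable intensity $\varphi\,d\xi$. Define
\[
\mathcal L=\exp\Big(-\int\log\varphi\,d\omega'+\int(\varphi-1)\,d\xi\Big).
\]
Since $\varphi=1$ outside a set of finite intensity, $\E\mathcal L=1$. By the theorems of Girsanov and Watanabe \cite{Bre}, $\omega'$ is Poisson with intensity $d\xi$ under the measure $\mathcal L\,d\PP$. So with $E=\{\Pi^N(\zeta)\in O\}$ we have $\PP(\Pi^N\in O)=\E[\mathcal L1_E]$. Jensen's inequality and the bound $\E[1_{E^c}\log\mathcal L]\le\E\mathcal L=1$ give
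\begin{equation}\label{tilt}
\log\PP(\Pi^N\in O)\ge\log\PP(E)-\frac{\E[-\log\mathcal L]+1}{\PP(E)} .
\end{equation}
Here $\E[-\log\mathcal L]=\E\int(\varphi\log\varphi-\varphi+1)\,d\xi$. By \eqref{dual}, $\E w_r(x)^2\to\E(W_\infty\wedge K)^2\le m_K$ as $r\to\infty$. A Taylor expansion therefore yields
\[
\limsup_NN^{2-d}\,\E[-\log\mathcal L]\le\frac{\kappa m_K}2\|g\|_2^2=\frac{\|f\|_2^2}{2\kappa m_K}.
\]
Since $\kappa m_K\uparrow\sigma^2$ as $K\to\infty$, it remains to show that $\PP(E)\to1$ for each fixed $K$.

\subsection{The law of large numbers for the controlled process.}
By \eqref{lln} applied to $V$, the empirical measure of the field $\rho^N_t(x)V_t(x)$ converges to $[\rho]$ in probability. So the next lemma completes the proof.

\begin{lemma}
Let $D_t(x)=\zeta_t(x)-\rho^N_t(x)V_t(x)$ and $e(t)=\sup_{r\le t}\sup_x\|D_r(x)\|_{L^2(\PP)}$. Then $e(TN^2)\to0$.
\end{lemma}

\begin{proof}
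The process $\zeta$ is dominated by the one that uses all points of $\hat\omega$ with $c>0$ and no others. Hence $e(t)<\infty$ for each $N$. All the terms $o(1)$ below are uniform in $x$ and $t\le TN^2$.

The process $\zeta$ satisfies \eqref{mild} with $\tilde\omega$ replaced by
\[
\omega'-d\xi=\tilde\omega+\tilde\omega''+(\varphi-1)\,d\xi,\qquad\text{where }\tilde\omega''=\omega'-\omega-(\varphi-1)\,d\xi .
\]
The martingale measure $\tilde\omega''$ has variance intensity $|\varphi-1|\,d\xi\le CN^{-2}d\xi$. Abbreviate $\mathsf p=p_{t-r}(x-z)$, and let all integrals run over $r\le t$. By \eqref{mild}, $V_t(x)=1+\int\mathsf p\,c\,V[\xi]\,d\tilde\omega$. By \eqref{duhamel}, the central limit theorem and the identity $f=\kappa m_Kg$,
\[
\rho^N_t(x)=P_t\eta_0(x)-N^{-2}\int\mathsf p\,c^2g^N_r(z)\,m_K\,\rho^N[\xi]\,d\xi+o(1).
\]
Subtracting, we find $D_t(x)=I_1+\dots+I_5+o(1)$, where
\begin{align*}
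I_1&=\int\mathsf p\,c\,D[\xi]\,d\tilde\omega, & I_2&=\int\mathsf p\,c\,\big(\rho^N[\xi]-\rho^N_t(x)\big)V[\xi]\,d\tilde\omega,\\
I_3&=\int\mathsf p\,c\,\zeta[\xi]\,d\tilde\omega'', & I_4&=-N^{-2}\int\mathsf p\,c^2g^N_r(z)\,w[\xi]D[\xi]\,d\xi,\\
I_5&=-N^{-2}\int\mathsf p\,c^2g^N_r(z)\,\rho^N[\xi]\big((wV)[\xi]-m_K\big)\,d\xi .
\end{align*}

Since $k$ has mass $\alpha$, the It\^o isometry gives $\|I_1\|_2\le\sqrt\alpha\,e(t)$ and $\|I_3\|_2\le CN^{-1}(1+e(t))$. It also gives
\[
\|I_2\|_2^2\le m\int_0^t\sum_zk(v,z)\big(\rho^N_{t-v}(x-z)-\rho^N_t(x)\big)^2dv=o(1),
\]
because $k$ is finite and $\rho$ is uniformly continuous. As $w\le K$, we have $\|I_4\|_2\le CN^{-2}\int_0^te(r)\,dr$.

To bound $I_5$, fix $\tau>0$. The times $r\le\tau$ contribute $O(\tau/N^2)$. For $r>\tau$, replace $V_r$ by $V_{r-\tau,r}$ in the product $wV$, and replace $m_K$ by $\E[W_\tau(W_\tau\wedge K)]$. The map $v\mapsto v(v\wedge K)$ is $2K$-Lipschitz, so by \eqref{dual} the error in $L^2$ is at most $C\|W_\infty-W_\tau\|_2$. After the replacement the integrands are centered, and they are independent at times more than $\tau$ apart. The variance of the integral is then $O(\tau/N^2)$. Letting $N\to\infty$ and then $\tau\to\infty$ shows that $\|I_5\|_2=o(1)$.

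Altogether,
\[
\big(1-\sqrt\alpha-CN^{-1}\big)\,e(t)\le o(1)+CN^{-2}\int_0^te(r)\,dr,\qquad t\le TN^2 .
\]
Since $\alpha<1$, Gronwall's lemma gives the result.
\end{proof}

\section{Proof of Theorem \ref{beyond}}\label{sec5}

\subsection{Comparison with the $L^2$ phase.}
Let $\alpha\ge1$ and $0<\beta<1/\alpha$. Retain each point of $\omega$ independently with probability $\beta$. The conditional expectation of $\eta$ given the retained points is the linear system with data $(a,\beta\nu)$. Call its empirical measure $\pi'^N$. By the conditional Markov inequality,
\[
\mathsf P_N\ge\tfrac12\,\PP\big(\langle\pi'^N_T,G\rangle\le b/2\big).
\]
The new system is in the $L^2$ phase, and its constant $\sigma^2$ equals $\beta\kappa/(1-\beta\alpha)$. This tends to infinity as $\beta\uparrow1/\alpha$. Corollary \ref{cor} now gives $N^{2-d}\log\mathsf P_N\to0$.

\subsection{Upper bound.}
The next lemma is an analogue of Janson's inequality \cite{Jan}.

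\begin{lemma}\label{janson}
If $1<q\le2$ and $\sup_t\E W_t^q<\infty$, then $\mathsf P_N\le\exp(-N^{d-2/(q-1)}/C)$ for large $N$.
\end{lemma}

\begin{proof}
Let $0<\theta\le1$ and $H_t=P_{TN^2-t}G^N$. Put $X_t=\theta\sum_xH_t(x)\eta_t(x)$ and $\Lambda(t)=\E e^{-X_t}$. Then $X$ is a nonnegative martingale, and each $X_t$ is increasing in $\omega$. By It\^o's formula,
\[
\Lambda'(t)=\sum_z\int\E\big[e^{-X_t}(e^{-Y}-1+Y)\big]\,\nu(dy,dc),\qquad Y=\theta c\,H_t(z)\,\eta_t(z-y).
\]

Suppose first that $c>0$. Then $e^{-Y}-1+Y$ is increasing in $\omega$ and at most $Y^q$. By Harris' inequality the expectation is at most $\Lambda(t)\,\E Y^q$.

Suppose now that $c<0$. Then $y=0$ and $|c|\le1$, so $X'=X_t-|Y|$ is nonnegative and increasing. We have
\[
e^{-X_t}(e^{-Y}-1+Y)=e^{-X'}\big(1-(1+|Y|)e^{-|Y|}\big).
\]
The last factor is increasing and at most $|Y|^q$, so the expectation is at most $\E e^{-X'}\,\E|Y|^q$. A second use of Harris' inequality gives $\Lambda(t)\ge\E e^{-X'}\,\E e^{-|Y|}\ge e^{-\E|Y|}\,\E e^{-X'}$. Since $\E|Y|\le C$, the expectation is at most $C\Lambda(t)\,\E|Y|^q$.

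By \eqref{dual}, it follows that $\Lambda'(t)\le C\theta^qN^d\Lambda(t)$. Also $X_0=\theta N^d(\bar b+o(1))$. Markov's inequality therefore gives
\[
\log\mathsf P_N\le-\theta N^d(\bar b-b+o(1))+C\theta^qN^{d+2}.
\]
Take $\theta$ to be a small multiple of $N^{-2/(q-1)}$.
\end{proof}

Letting $q\uparrow p^*$ gives the upper bound on $\mathsf P_N$ in the case $1+2/d<p^*<2$.

\subsection{Formation of large masses.}
We next show that the martingale $W$ can reach a level $L$ within a time of order $\log L$, with about the probability that $p^*$ predicts. For discrete-time polymers, statements of this kind are in \cite{Junk,JL}. The truncated Green function used below comes from \cite{CH,NY2}.

\begin{lemma}\label{spike}
Let $\alpha>1$. Then $p^*<2$. For every $q\in(p^*,2)$ there are $L_0>1$ and $t_0>0$ such that, for all $j\ge1$,
\[
\E(W_\tau-L)_+\ge L\,(2L)^{-q},\qquad\text{where }\tau=jt_0\text{ and }L=L_0^j/2 .
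\]
\end{lemma}

\begin{proof}
Choose $\tau_0$ such that $g=\int_0^{\tau_0}p_{2r}\,dr$ satisfies $\alpha_0:=\kappa g(0)>1$. By \eqref{second}, $\E W_t^2\ge\alpha_0^{\lfloor t/\tau_0\rfloor}$. H\"older's inequality gives $(\E W_t^2)^{3-q}\le\E W_t^q\,(\E W_t^3)^{2-q}$ for $1\le q\le2$. As $\E W_t^3\le e^{Ct}$, the moment $\E W_t^q$ is unbounded for $q$ close to $2$. So $p^*<2$.

Start $\eta$ from a unit mass at the origin. Let $M_t=\sup_x\eta_t(x)$, $M^*=\sup_tM_t$ and $\mathcal E_t=\langle\eta_t,g*\eta_t\rangle$. Note that $\mathcal E_t\le\tau_0M_tW_t$. Since $2\mathcal Ag=p_{2\tau_0}-\delta_0$, the drift of $\mathcal E_t$ equals
\[
\langle\eta_t,p_{2\tau_0}*\eta_t\rangle+(\alpha_0-1)\|\eta_t\|_{\ell^2}^2\ \ge\ (\alpha_0-1)\|\eta_t\|_{\ell^2}^2 .
\]
The drift of $W_t^2$ is $\kappa\|\eta_t\|_{\ell^2}^2$. For $L\ge1$ and $t>0$, let $\varsigma=t\wedge\inf\{r:W_r>L\}$. Then $M_\varsigma\le W_\varsigma\le CL$. Comparing the two drifts up to time $\varsigma$ gives $\E W_\varsigma^2\le1+C\,\E[M_\varsigma W_\varsigma]$, and hence
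\begin{equation}\label{loc}
L^2\,\PP\big(\sup_{r\le t}W_r>L\big)\le\E W_\varsigma^2\le2+C\,\E(M^*\wedge CL)^2 ,
\end{equation}
with $C$ independent of $t$ and $L$.

Let $q\in(p^*,2)$. If $\PP(M^*>v)\le v^{-q}$ for all $v>1$, then \eqref{loc} gives $\PP(\sup_rW_r>L)\le CL^{-q}$, which contradicts $q>p^*$. So there is $L_0>1$ with $\PP(M^*>L_0)>L_0^{-q}$. By right continuity, there is a finite set of times, contained in some $[0,t_0]$, such that with probability at least $L_0^{-q}$ some site exceeds $L_0$ at one of these times.

At the first such time, discard the mass at all other sites and repeat the argument from that site. By linearity and the strong Markov property, $j$ repetitions produce a stopping time $\varsigma'\le jt_0$ with $\PP(W_{\varsigma'}\ge L_0^j)\ge L_0^{-qj}$. Since $(W_t-L)_+$ is a submartingale, the lemma follows.
\end{proof}

\subsection{Lower bound.}
We lower the density by forbidding the large masses of Lemma \ref{spike}. Fix $q\in(p^*,2)$, $0<\beta<2/(q-1)$ and $K>0$. Let $q'\in[1,p^*)$ if $p^*>1$, and $q'=1$ otherwise. Choose $j$ so that $N^\beta\le L<L_0N^\beta$, where $L$ and $\tau$ are as in Lemma \ref{spike}. Put
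\[
\delta=\E(W_\tau-L)_+,\qquad n=\lceil K/\delta\rceil .
\]
Then $n\le CL^{q-1}$ and $\tau\le C\log N$, so $n\tau=o(N^2)$.

Let $t_i=TN^2-(n-i)\tau$ for $0\le i\le n$. Let $B$ be the set of sites within distance $N$ of $N\operatorname{supp}G$, so that $|B|\le CN^d$. Define the independent decreasing events
\[
A_i=\Big\{\sum_xZ_{t_{i-1},t_i}(z,x)\le L\ \text{ for all }z\in B\Big\},\qquad A=\bigcap_{i=1}^nA_i .
\]
Since $\PP(W_\tau>L)\le CL^{-q'}$, Harris' inequality gives
\begin{equation}\label{cost}
\PP(A)\ge\big(1-CL^{-q'}\big)^{n|B|}\ge\exp\big(-CN^{d-\beta(1+q'-q)}\big).
\end{equation}

Given $A$, the kernels $Z_{t_{i-1},t_i}$ are independent of each other and of $\eta_{t_0}$, whose law is unchanged. Their common mean is $\bar p(z,x)=\E[Z_{t_0,t_1}(z,x)|A_1]$. By Harris' inequality, $\bar p(z,x)\le p_\tau(x-z)$. For $z\in B$ the same inequality gives
\[
\sum_x\bar p(z,x)=\E\Big[L\wedge\sum_xZ_{t_0,t_1}(z,x)\,\Big|\,A_1\Big]\le\E[W_\tau\wedge L]=1-\delta .
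\]
Now
\[
\E\big[\langle\pi^N_T,G\rangle\,\big|\,A\big]\le\|\rho_0\|_\infty N^{-d}\sum_{z_0,\dots,z_n}G(z_n/N)\prod_{i=1}^n\bar p(z_{i-1},z_i).
\]
The paths with $z_0,\dots,z_{n-1}\in B$ contribute at most $C(1-\delta)^n\le Ce^{-K}$, with $C$ independent of $K$. The other paths contribute at most $C$ times the probability that the random walk moves a distance $N$ within time $n\tau=o(N^2)$. This probability tends to zero. By Markov's inequality,
\begin{equation}\label{last}
\mathsf P_N\ge\big(1-Ce^{-K}/b-o(1)\big)\,\PP(A).
\end{equation}

Let $q\downarrow p^*$, $q'\uparrow p^*$ and $\beta\uparrow2/(q-1)$. The exponent of $N$ in \eqref{cost} then tends to $d-2/(p^*-1)$, which is read as $-\infty$ if $p^*=1$. Taking $K$ large in \eqref{last} gives the lower bounds for $p^*\ge1+2/d$. If $p^*<1+2/d$, the exponent can be made negative, so that $\PP(A)\to1$. Letting $K\to\infty$ in \eqref{last} then gives $\mathsf P_N\to1$. This completes the proof of Theorem \ref{beyond}. \qed

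\begin{remark}\label{example}
Let $1+2/d<q<2$, so that $\int_0^\infty\sum_xp_r(x)^q\,dr<\infty$. Applying the inequality $\E|\int g\,d\tilde\omega|^q\le C_q\,\E\int|g|^q\,d\xi$ to \eqref{mild} gives
\[
\E|V_t(0)-1|^q\le C\int|c|^q\,d\nu\cdot\sup_{r\le t}\E V_r(0)^q ,
\]
where $C$ depends only on $a$ and $q$. Hence $p^*\ge q$ if $\int|c|^q\,d\nu$ is small. For the polymer with $\nu=c^{-(q+2)/2}\delta_{(0,c)}$ and $c$ large, this integral is small while $\alpha$ is large. So $\alpha>1$ and $1+2/d<p^*<2$ in this example.
\end{remark}

\end{document}
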